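# Measurable colorings in the dual Ramsey theorem and in projected Ramsey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen and Mijares gave an abstract form of the theorem that Baire measurable colorings of the projected spaces $\mathcal R_k$ of a Ramsey space have monochromatic copies. We extend the conclusion to colorings that are universally measurable modulo a meager set. We also construct a single probability measure on $\mathcal R_k$ all of whose measurable colorings have monochromatic copies. For the Carlson–Simpson dual Ramsey theorem, Pólya's urn gives such a measure, and no product measure does. For words over a finite algebra we determine exactly which i.i.d. measures work.

## 1. Introduction

All colorings in this paper have finitely many colors.

### Known results

Let $(\omega)^q$ be the space of partitions of $\omega$ into $q$ blocks. The dual Ramsey theorem of Carlson and Simpson [CS] says that for every Borel coloring of $(\omega)^q$ there is an infinite partition whose coarsenings in $(\omega)^q$ all have the same color.

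Prömel and Voigt [PV] extended this to Baire measurable colorings. They also treated parameter words, ascending parameter words and partial $G$-partitions. Voigt proved the analogue for $k$-dimensional subspaces of $\mathbb F^\omega$, where $\mathbb F$ is a finite field (see [DM, §5.4] and [T]).

The main theorem of Dobrinen and Mijares [DM, Theorem 3.3] unifies these results. In it, a topological Ramsey space $\mathcal R$ is also a semigroup acting on spaces $\mathcal R_k$. The conclusion is that every Baire measurable coloring of $\mathcal R_k$ is constant on a *copy*
$$A\mathcal R_k=\{AX:X\in\mathcal R_k\},\qquad A\in\mathcal R .$$

To my knowledge these remain the strongest results of their kind, and no measure analogue is known. Later work such as [DFSW, Ma] uses Borel or Baire measurable colorings. The nearest result for measure is due to Plewik and Voigt [PlV] (see also [BHW]): for every Lebesgue measurable coloring of $(0,1]$, some infinite series has all its nonempty subsums in one color.

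### New results

We work with *word systems*, defined in Section 2. They are a repaired form of the setting of [DM], whose axioms are contradictory as printed. The hypotheses (H) and (a) below are instances of the pigeonhole axiom and of Ramsey's theorem in a topological Ramsey space. Section 6 shows that the theorem applies to all the examples of [DM].

Let $\Sigma$ be the $\sigma$-algebra of subsets of $\mathcal R_k$ that differ from a universally measurable set by a meager set. It contains all sets with the Baire property and all universally measurable sets.

**Theorem A.** *Consider a word system satisfying* (H), *and let $k<\omega$. There is a Borel probability measure $\mu_k$ on $\mathcal R_k$ such that the following hold.*

1. *If $f$ maps $\mathcal R_k$ to a separable metric space and is $\mu_k$-measurable or $\Sigma$-measurable, then $X\mapsto f(AX)$ is continuous for some $A\in\mathcal R$.*
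2. *The following are equivalent.*
   - (a) *Every coloring of $\mathcal R_k$ that depends only on the root is constant on a copy.*
   - (b) *Every Baire measurable coloring is constant on a copy.*
   - (c) *Every $\mu_k$-measurable coloring is constant on a copy.*
   - (d) *Every $\Sigma$-measurable coloring is constant on a copy.*
3. *Assume* (a). *If $B\in\mathcal R$ and $c$ is a coloring such that $X\mapsto c(BX)$ is $\Sigma$-measurable, then $c$ is constant on $A\mathcal R_k$ for some $A\in B\mathcal R$. For universally measurable $c$ this applies to every $B$.*

The implication (a)$\Rightarrow$(b) is the Prömel–Voigt and Dobrinen–Mijares theorem. The new content is everything that involves $\mu_k$ or $\Sigma$.

If $\mathcal R_k$ has no isolated points, then it has a comeager $\mu_k$-null subset, so (c) covers colorings without the Baire property in ZFC. Under CH so does (d), because of Luzin sets.

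In the main examples the measure can be made explicit. Let
$$\pi_q=\int p^{\otimes\omega}\,dp ,$$
where $p$ is uniformly distributed on the simplex of probability vectors on $q$ letters. This is the law of Pólya's urn, and the infinite form of the equal-slices measure of [Po].

**Theorem B.** *Let $\mathcal R_k\subseteq q^\omega$ be the space of $k$-parameter words with $t\ge1$ constants, where $q=t+k$.*

1. *Every $\pi_q$-measurable coloring of $\mathcal R_k$ is constant on a copy. In particular, the dual Ramsey theorem holds for all colorings of $(\omega)^q$ that are measurable for the law of the partition produced by Pólya's urn.*
2. *If $k\ge1$, statement 1 fails for every product probability measure on $q^\omega$ in place of $\pi_q$.*

In Section 6 we attach a word system to each finite algebra with a constant and at least two elements. There $F_n$ is the set of $n$-ary term functions, and $\mathcal R_k$ is an open subset of $F_k^\omega$. Each word $a$ of length $n$ and rank $k$ defines a substitution $\hat a:F_n\to F_k$.

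**Theorem C.** *For such a system, let $k\ge1$ and let $p$ be a probability measure on $F_k$. Every $p^{\otimes\omega}$-measurable coloring of $\mathcal R_k$ is constant on a copy if and only if both of the following hold:*

- *$p$ has full support;*
- *for every $n\ge k$ there is a probability measure $p_n$ on $F_n$ with $\hat a_*p_n=p$ for all words $a$ of length $n$ and rank $k$.*

*In particular, Voigt's theorem holds for colorings that are measurable for the law of the span of $k$ independent Haar-random vectors of $\mathbb F^\omega$.*

**Corollary D** (ZF+DC). *If every set of reals is Lebesgue measurable, then the dual Ramsey theorem holds for all colorings of $(\omega)^q$, for every finite $q$.*

This cannot be obtained by applying [PV], since by Shelah [Sh] the hypothesis does not imply that every set has the Baire property.

The main step of the proof turns the pigeonhole principle into a random $\mathbf A\in\mathcal R$ such that the law of $\mathbf AX$ depends continuously on $X$ in total variation. A fusion argument then gives a nonrandom $B$ such that, almost surely, a given measurable function is continuous on the whole copy $\mathbf AB\mathcal R_k$.

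## 2. Word systems

A **word system** consists of the following data:

- disjoint finite sets $W^n_k$ for $0\le k\le n<\omega$, whose elements are *words* of *length* $|a|=n$ and *rank* $k$;
- products $W^n_m\times W^m_k\to W^n_k$, written $(b,a)\mapsto ba$;
- a partial order $\sqsubseteq$ on the set of all words. If $a\sqsubseteq b$, we say that $b$ *extends* $a$.

Put $W_k=\bigcup_nW^n_k$. We require:

- **(W1)** The product is associative and has two-sided identities $1_n\in W^n_n$, with $1_n\sqsubseteq1_{n+1}$.
- **(W2)** For each $b$, the words $a\sqsubseteq b$ form a chain along which length increases strictly and rank increases weakly. For each $j\le\operatorname{rank}b$, the lengths of the words of rank $j$ in this chain form a nonempty interval.
- **(W3)** Each $a\in W^n_k$ has an extension in $W^{n+1}_k$ and an extension in $W^{n+1}_{k+1}$.
- **(W4)** If $b\sqsubseteq b'$ and $a\sqsubseteq a'$, then $ba\sqsubseteq b'a'$ whenever both products are defined.
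- **(W5)** If $ba\sqsubseteq w$ and $w$ has the same rank as $a$, then $w=b'a$ for some $b'\sqsupseteq b$.

Let $D_n=\{e\in W^{n+1}_n:1_n\sqsubseteq e\}$. The **pigeonhole condition** is:

- **(H)** For every $n\ge1$ and every coloring of $W_n$, there is $g\in W_{n+1}$ extending $1_{n-1}$ such that $\{ge:e\in D_n\}$ is monochromatic.

### The spaces and the action

A *branch* is an infinite downward closed chain of words. Every infinite chain generates a branch, and two branches that share arbitrarily long words are equal. Let $\mathcal R$ be the set of branches with unbounded ranks. Let $\mathcal R_k$ be the set of branches whose largest rank is $k$.

The *root* of $X\in\mathcal R_k$ is its shortest word of rank $k$. For each $n$ at least the length of the root, $X$ contains exactly one word $X_n\in W^n_k$.

The sets $\langle a\rangle=\{X\in\mathcal R_k:a\in X\}$, for $a\in W_k$, form a base for a topology on $\mathcal R_k$. Each is the nonempty compact set of paths through a finitely branching tree. Hence $\mathcal R_k$ is Polish.

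For $A\in\mathcal R$ and a branch $X$, the words
$$ba\qquad(b\in A,\ a\in X,\ \operatorname{rank}b=|a|)$$
form an infinite chain by (W2) and (W4). Let $AX$ be the branch they generate. Similarly, for $Y\in\mathcal R_n$ and $a\in W^n_k$, let $Ya\in\mathcal R_k$ be generated by $\{ba:b\in Y\cap W_n\}$.

These products are associative, because the two bracketings share arbitrarily long words. Thus $\mathcal R$ is a monoid acting on each $\mathcal R_k$. Its identity $E$ is generated by the words $1_n$.

If $b\in A\cap W_n$ and $a\in W^n_k$, then $A\langle a\rangle\subseteq\langle ba\rangle$ and $|ba|\ge n$. Hence $X\mapsto AX$ is continuous.

### Relation to the Dobrinen–Mijares axioms

The axioms A.1–A.7 in the arXiv version of [DM] cannot be used verbatim. By A.6(c), for $X\in\mathcal R_1$ the approximation $s(n,X)\in\mathcal{AR}_1$ determines $n$, so it can be colored by the parity of $n$. By A.6(b), both colors then occur in every $\mathcal{AR}_1|A$. This contradicts A.4.

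Word systems avoid the problem by requiring only cofinally many approximations of $AX$ to have the form $r_n(A)\circ a$. They also make explicit three features of the classical examples: the identity, associativity of finite products, and growth of words one step at a time.

The dictionary is as follows.

- For $k\ge1$, $W_k$ is $\mathcal{AR}_k$, and length is depth in $E$. Our order combines the two extension relations of [DM].
- (W1) corresponds to A.5, (W2)–(W3) to A.6, and (W4)–(W5) to A.7. Using all branches corresponds to the closedness assumptions.
- (H) is an instance of A.4. Choose $A\in[1_{n-1},E]$ with $r_n[1_{n-1},A]$ monochromatic, and take $g=r_{n+1}(A)$.
- Condition (a) of Theorem A is an instance of Ramsey's theorem for $\mathcal{AR}_k$ [DM, Lemma 3.6].

The theorem of [DM] is stated below an arbitrary $B$. Since $B\mathcal R_k$ can be nowhere dense, Baire measurability must there be understood relative to $B\mathcal R_k$, as it is in their proof. In the classical examples $X\mapsto BX$ is a homeomorphism onto $B\mathcal R_k$, so Theorem A(3) includes this relative form.

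## 3. Fusion for category

The following is the argument of Prömel and Voigt [PV]. It does not use (H).

**Lemma 1.**

1. *Every comeager $G\subseteq\mathcal R_k$ contains a copy.*
2. *If condition* (a) *holds, every continuous coloring $c$ of $\mathcal R_k$ is constant on a copy.*

*Proof.* For $n\ge k$, let $\mathcal D_n\subseteq W_k$ be closed under extension within $W_k$, and suppose that every word of $W_k$ has an extension in $\mathcal D_n$. We construct $b_k\sqsubset b_{k+1}\sqsubset\cdots$, with $b_n\in W_n$, such that
$$b_na\in\mathcal D_n\qquad\text{for all }a\in W^n_k .$$

At stage $n$, start with an extension $b$ of $b_{n-1}$ of rank $n$, or with $b=1_k$ if $n=k$. For each of the finitely many $a\in W^n_k$ in turn, use (W5) to extend $b$ so that $ba\in\mathcal D_n$. By (W4), the earlier requirements are preserved. Let $A\in\mathcal R$ be generated by the $b_n$.

For part 1, take decreasing dense open sets $G_n$ with $\bigcap_nG_n\subseteq G$, and let $\mathcal D_n=\{w:\langle w\rangle\subseteq G_n\}$. For every $X$ and all large $n$ we have $AX\in\langle b_nX_n\rangle\subseteq G_n$. So $AX\in G$.

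For part 2, let $\mathcal D_n=\{w:c\text{ is constant on }\langle w\rangle\}$. If $X$ has root $a\in W^n_k$, then $AX\in\langle b_na\rangle$. So $c(AX)$ depends only on the root of $X$. By (a), $c$ is constant on $AC\mathcal R_k$ for some $C$. ∎

## 4. A random copy

For random elements $Z,Z'$ of the same Polish space, write
$$\operatorname{tv}(Z,Z')=\sup_{K\text{ Borel}}\big|\mathbb P(Z\in K)-\mathbb P(Z'\in K)\big| .$$
This depends only on the two laws and is convex under mixtures. It does not increase when the same function, possibly involving independent randomness, is applied to both variables.

In this section we assume (H). The first lemma uses Day's convexity argument. Moore [Mo] used that argument to connect Ramsey properties with amenability.

**Lemma 2.** *Let $n\ge1$ and $\varepsilon>0$. There are $N$ and a random word $\mathbf g\in W^N_{n+1}$, always extending $1_{n-1}$, such that*
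$$\operatorname{tv}(\mathbf gu,\mathbf gv)\le\varepsilon$$
*whenever $k\le n$ and $u,v\in W^{n+1}_k$ extend a common word of $W^n_k$.*

*Proof.* Let $\Gamma=\{g\in W_{n+1}:1_{n-1}\sqsubseteq g\}$. For $g\in\Gamma$ put
$$z_g=(\delta_{ge}-\delta_{ge'})_{e,e'\in D_n}\in\ell^1(D_n\times D_n\times W_n).$$
We claim that $0$ lies in the norm-closed convex hull of the $z_g$.

If not, the Hahn–Banach theorem gives bounded functions $\varphi_{e,e'}:W_n\to\mathbb R$ with
$$\sum_{e,e'\in D_n}\big(\varphi_{e,e'}(ge)-\varphi_{e,e'}(ge')\big)\ge1\qquad\text{for all }g\in\Gamma .$$
Partition $W_n$ into finitely many classes, on each of which every $\varphi_{e,e'}$ varies by at most $1/(2|D_n|^2)$. For the word $g$ given by (H), the sum is at most $1/2$. This proves the claim.

So there is a finitely supported random $\mathbf h\in\Gamma$ with $\operatorname{tv}(\mathbf he,\mathbf he')\le\varepsilon$ for all $e,e'\in D_n$.

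We next make its length constant. Let $N$ bound the length of $\mathbf h$. For each $l\le N$, use (W3) to choose $s_l\in W^N_l$ extending $1_l$. Put $\mathbf g=s_{|\mathbf h|}\mathbf h$. Then $\mathbf g\sqsupseteq\mathbf h\sqsupseteq1_{n-1}$ by (W4). Moreover, $\mathbf ge$ is the image of $\mathbf he$ under the fixed map $w\mapsto s_{|w|}w$. Hence $\operatorname{tv}(\mathbf ge,\mathbf ge')\le\varepsilon$.

Finally, suppose that $u,v\in W^{n+1}_k$ extend $w\in W^n_k$. Since $w=1_nw$, (W5) gives $e,e'\in D_n$ with $u=ew$ and $v=e'w$. Then $\mathbf gu=(\mathbf ge)w$ and $\mathbf gv=(\mathbf ge')w$, and the estimate follows. ∎

A *random element* of $\mathcal R$ is a map $\mathbf A$ from a probability space to $\mathcal R$ such that each event $\{b\in\mathbf A\}$ is measurable. Each $\mathbf AX$ is then a random element of $\mathcal R_k$.

**Proposition 3.** *There is a random $\mathbf A\in\mathcal R$ such that, for all $j\ge1$, $k\le j$, $a\in W^j_k$ and $X,X'\in\langle a\rangle$,*
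$$\operatorname{tv}(\mathbf AX,\mathbf AX')\le2^{-j}.$$

*Proof.* **Construction.** For each word $b$, fix an extension $b^+$ whose length and rank are both larger by one. Put $\varepsilon_n=2^{-n-2}$.

We define integers $L_n$ and random words $\mathbf b_n\in W^{L_n}_n$, starting with $L_1=1$ and $\mathbf b_1=1_1$. Given $\mathbf b_n$, apply Lemma 2 to $L_n$ and $\varepsilon_n$. This gives $L_{n+1}>L_n$ and a random word $\mathbf g_n\in W^{L_{n+1}}_{L_n+1}$ extending $1_{L_n-1}$. Take $\mathbf g_n$ independent of all earlier choices, and put
$$\mathbf b_{n+1}=\mathbf g_n\mathbf b_n^+ .$$

Let $w$ be a proper predecessor of $\mathbf b_n$. Then $|w|\le L_n-1$, so $1_{|w|}\sqsubseteq\mathbf g_n$. By (W4),
$$w=1_{|w|}w\sqsubset\mathbf b_{n+1}.$$
So the sets of proper predecessors of the $\mathbf b_n$ increase with $n$. Their union contains words of every rank, by (W2). It is therefore a random branch $\mathbf A\in\mathcal R$.

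**The finite estimate.** Let $X\in\langle a\rangle$ and $n\ge j$. Fix $e\in D_{L_n}$. For each value $b$ of $\mathbf b_n$, the words $b^+X_{n+1}$ and $ebX_n$ lie in $W^{L_n+1}_k$. By (W4), both extend $bX_n\in W^{L_n}_k$. Lemma 2 gives
$$\operatorname{tv}(\mathbf g_nb^+X_{n+1},\ \mathbf g_nebX_n)\le\varepsilon_n .$$
Averaging over $b$ gives
$$\operatorname{tv}(\mathbf b_{n+1}X_{n+1},\ \mathbf g_ne\,\mathbf b_nX_n)\le\varepsilon_n .$$
The same holds for $X'$, with the same $e$. Since $\mathbf g_n$ is independent of $\mathbf b_n$, the triangle inequality yields
$$\operatorname{tv}(\mathbf b_{n+1}X_{n+1},\mathbf b_{n+1}X'_{n+1})\le\operatorname{tv}(\mathbf b_nX_n,\mathbf b_nX'_n)+2\varepsilon_n .$$
As $X_j=X'_j=a$, induction gives
$$\operatorname{tv}(\mathbf b_nX_n,\mathbf b_nX'_n)\le2^{-j}\qquad(n\ge j).\tag{1}$$

**The limit.** For $n>j$, choose $u\sqsubset\mathbf b_n$ of rank $n-1$. The word $uX_{n-1}$ belongs to $\mathbf AX$, is extended by $\mathbf b_nX_n$, and has length at least $n-1$. Hence, for every word $w$ with $|w|\le n-1$,
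$$w\in\mathbf AX\iff w\sqsubseteq\mathbf b_nX_n .$$
The same holds for $X'$. Taking $n$ large in (1), we get
$$|\mathbb P(\mathbf AX\in K)-\mathbb P(\mathbf AX'\in K)|\le2^{-j}$$
for every finite Boolean combination $K$ of basic open sets. Such sets approximate every Borel set with respect to the sum of the two laws. So the bound holds for all Borel $K$. ∎

## 5. Fusion for measure

Let $\mu$ be a finite Borel measure on $\mathcal R_k$. Call a random $\mathbf A\in\mathcal R$ **$\mu$-smoothing** if it satisfies the following two conditions.

- **(S1)** For every $X\in\mathcal R_k$, the law of $\mathbf AX$ is absolutely continuous with respect to $\mu$.
- **(S2)** For every Borel $K\subseteq\mathcal R_k$ and every $X\in\mathcal R_k$,
$$\mathbb P\big(\{\mathbf AX'\in K\}\,\triangle\,\{\mathbf AX\in K\}\big)\to0\qquad\text{as }X'\to X .$$

Condition (S2) will always be checked by the following standard fact.

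**Lemma 4.** *Let $Z_i$ and $Z$ be random elements of a Polish space, defined on the same probability space. Suppose that $Z_i\to Z$ pointwise and $\operatorname{tv}(Z_i,Z)\to0$. Then $\mathbb P(\{Z_i\in K\}\triangle\{Z\in K\})\to0$ for every Borel set $K$.*

*Proof.* Given $\varepsilon>0$, choose a continuous $h$ with values in $[0,1]$ and $\mathbb E|1_K(Z)-h(Z)|<\varepsilon$. Convergence in total variation gives $\limsup_i\mathbb E|1_K(Z_i)-h(Z_i)|\le\varepsilon$. Dominated convergence gives $\mathbb E|h(Z_i)-h(Z)|\to0$. Hence $\limsup_i\mathbb E|1_K(Z_i)-1_K(Z)|\le2\varepsilon$. ∎

Condition (S1) concerns one $X$ at a time. The next proposition handles all $X$ simultaneously.

**Proposition 5.** *Let $\mathbf A$ be $\mu$-smoothing. Let $f$ be a $\mu$-measurable map from $\mathcal R_k$ to a separable metric space, and let $N$ be $\mu$-null. There is $B\in\mathcal R$ such that, almost surely, $\mathbf AB\mathcal R_k$ is disjoint from $N$ and $X\mapsto f(\mathbf ABX)$ is continuous.*

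*Proof.* By Lusin's theorem there are closed sets $C_0\subseteq C_1\subseteq\cdots$, disjoint from $N$, such that each $f\restriction C_i$ is continuous and $\bigcup_iC_i$ is conull. By (S1), $\mathbb P(\mathbf AZ\in C_i)\to1$ for each $Z\in\mathcal R_k$.

For $n\ge k$ we choose $Y^n\in\mathcal R_n$, a closed set $K_n$ and a word $b_n\in Y^n\cap W_n$, in this order.

(i) Let $Y^n$ be any member of $\mathcal R_n$ containing $b_{n-1}$. One exists by (W3). For $n=k$ the choice is arbitrary.

(ii) Let $K_n$ be one of the $C_i$, so large that the event
$$\Omega_n=\{\mathbf AY^na\notin K_n\text{ for some }a\in W^n_k\}$$
has probability at most $2^{-n}$.

(iii) As $b$ runs through $Y^n\cap W_n$, the sets $\langle ba\rangle$ form a decreasing neighborhood base at $Y^na$. So by (S2) we can choose $b_n$ such that
$$\mathbb P\big(\mathbf AY^na\in K_j,\ \mathbf AZ\notin K_j\big)\le\frac{2^{-n}}{(n+1)\,|W^{n+1}_k|}\tag{2}$$
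for all $a\in W^n_k$, all $k\le j\le n$ and all $Z\in\langle b_na\rangle$.

Both $b_n$ and $b_{n+1}$ lie in $Y^{n+1}$, so $b_n\sqsubset b_{n+1}$. Let $B\in\mathcal R$ be generated by these words.

Let $\Omega'_n$ be the event that
$$\mathbf AY^na\in K_j\quad\text{and}\quad\mathbf AY^{n+1}a'\notin K_j$$
for some $k\le j\le n$, some $a\in W^n_k$ and some $a'\in W^{n+1}_k$ extending $a$. For such a pair, (W4) gives $Y^{n+1}a'\in\langle b_na\rangle$. Each $a'$ extends at most one $a$. Hence (2) gives $\mathbb P(\Omega'_n)\le2^{-n}$.

By the Borel–Cantelli lemma, almost surely there is $n_0\ge k$ such that neither $\Omega_n$ nor $\Omega'_n$ occurs for any $n\ge n_0$. Fix such an outcome, and let $A$ be the value of $\mathbf A$.

Let $j\ge n_0$, $a\in W^j_k$ and $X\in\langle a\rangle$. Since $\Omega_j$ does not occur, $AY^jX_j\in K_j$. Since no $\Omega'_n$ with $n\ge j$ occurs, induction gives
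$$AY^nX_n\in K_j\qquad\text{for all }n\ge j .$$
The branches $Y^nX_n$ and $BX$ both contain $b_nX_n$, so $Y^nX_n\to BX$. As $K_j$ is closed and $A$ acts continuously, $ABX\in K_j$.

Thus $AB\langle a\rangle\subseteq K_j$. In particular, $AB\langle a\rangle$ misses $N$, and $X\mapsto f(ABX)$ is continuous on $\langle a\rangle$. The open sets $\langle a\rangle$ with $|a|\ge n_0$ cover $\mathcal R_k$, which completes the proof. ∎

Combining this with Lemma 1(2) gives:

**Corollary 6.** *If condition* (a) *holds and a $\mu$-smoothing random element exists, then every $\mu$-measurable coloring of $\mathcal R_k$ is constant on a copy.*

### Proof of Theorem A

Take $\mathbf A$ from Proposition 3 and a dense sequence $(Z^i)_{i\ge1}$ in $\mathcal R_k$. Put
$$\mu_k=\sum_{i\ge1}2^{-i}\operatorname{Law}(\mathbf AZ^i).$$
By Proposition 3, each $\operatorname{Law}(\mathbf AX)$ is a limit in total variation of measures $\operatorname{Law}(\mathbf AZ^i)$. This gives (S1). Proposition 3, continuity of the action and Lemma 4 give (S2). So $\mathbf A$ is $\mu_k$-smoothing.

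**Part 1.** For $\mu_k$-measurable $f$, apply Proposition 5.

Now let $f$ be $\Sigma$-measurable, and let $(V_i)$ be a countable base of the target space. There are universally measurable sets $U_i$ and a comeager set $G$ with $f^{-1}(V_i)\cap G=U_i\cap G$ for all $i$. By Lemma 1, $C\mathcal R_k\subseteq G$ for some $C\in\mathcal R$. Then
$$\{X:f(CX)\in V_i\}=\{X:CX\in U_i\}.$$
Continuous preimages of universally measurable sets are universally measurable. So $X\mapsto f(CX)$ is $\mu_k$-measurable, and the first case applies.

**Part 2.** By part 1 and Lemma 1(2), (a) implies (c) and (d). Clearly (d) implies (b). Colorings that depend only on the root are continuous, so each of (b) and (c) implies (a).

**Part 3.** Apply (d) to $X\mapsto c(BX)$. This map is universally measurable whenever $c$ is. ∎

## 6. Examples

We use two classical theorems. A *variable word* $w(x)$ over a finite alphabet $L$ is a finite sequence from $L\cup\{x\}$ in which $x$ occurs. For every coloring of $L^{<\omega}$ the following hold.

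- **Hales–Jewett** [HJ]. There is a variable word $w$ such that $\{w(u):u\in L\}$ is monochromatic.
- **Carlson–Simpson lemma** [CS]. There are $w\in L^{<\omega}$ and variable words $w_0,w_1,\dots$, each beginning with $x$, such that all words $w^\frown w_0(u_0)^\frown\cdots{}^\frown w_{j-1}(u_{j-1})$ with $j\ge0$ and $u_i\in L$ have the same color.

### Words over a finite algebra

Fix a finite algebra with a constant and at least two elements. Let $F_n$ be the finite set of its term functions in the variables $x_0,\dots,x_{n-1}$. Then $\emptyset\ne F_0\subseteq F_1\subseteq\cdots$ and $x_n\notin F_n$.

Words are built from the empty word, which has rank $0$. To a word of rank $k$ one may append a member of $F_k$, keeping the rank. One may instead append $x_k$, raising the rank to $k+1$. Words are ordered by the prefix order.

A word $a\in W^m_k$ defines the substitution $\hat a:F_m\to F_k$ given by $x_i\mapsto a(i)$. The product $ba$ is obtained by applying $\hat a$ to each letter of $b$. Induction on $|b|$ shows that $ba$ is a word of rank $k$.

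Axioms (W1)–(W4) are immediate, with $1_n=(x_0,\dots,x_{n-1})$. Each of $x_0,\dots,x_{k-1}$ is a letter of $a$, so $\hat a$ is onto, and this gives (W5). For (H), apply Hales–Jewett over $F_n$ to the colors of the words $1_n{}^\frown w$, and take $g=1_n{}^\frown w(x_n)$.

We identify branches with infinite sequences of letters. Then $\mathcal R_k$ is an open subset of $F_k^\omega$, and we restrict measures on $F_k^\omega$ to it. The main cases are these.

| Algebra | $\mathcal R_k$ |
|---|---|
| a set with $t\ge1$ distinct constants | $k$-parameter words |
| the $G$-set $G\cup\{\nu\}$, with the fixed point $\nu$ as constant | partial $G$-partitions into $k$ blocks |
| the vector space $\mathbb F$, with constant $0$ | reduced echelon $\omega\times k$ matrices, that is, $k$-dimensional subspaces of $\mathbb F^\omega$ |

For $t=1$, write the constant as $0$. Sending $X$ to the partition into the fibers of $0^\frown X$ identifies $\mathcal R_{q-1}$ with $(\omega)^q$. Copies then correspond to the sets of $q$-block coarsenings of infinite partitions.

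**Lemma 7.** *These systems satisfy condition* (a) *for every $k$.*

*Proof.* We follow the induction of [CS]. Let $r_n(A)$ be the longest prefix of $A$ of rank $n$, and put $A*a=r_{|a|}(A)\,a$. The letter following $r_n(A)$ is $x_n$. It follows that $r_n(AC)=A*r_n(C)$, and hence $(AC)*a=A*(C*a)$.

We show that for every coloring $\chi$ of $W_k$ there is $A$ such that $\chi(A*a)$ is constant over $a\in W_k$. This implies (a), since $A*X_n$ is a prefix of $AX$ of rank $k$.

Apply the Carlson–Simpson lemma over $F_n$ and put $C=1_n{}^\frown w^\frown w_0(x_n)^\frown w_1(x_{n+1})^\frown\cdots$. This gives the following statement.

$(\ast)$ For every coloring $\psi$ of $W_n$ there is $C\in\mathcal R$ extending $1_n$ such that $\psi(C*e)$ is constant over all $e\in W_n$ extending $1_n$.

The case $n=0$ settles $k=0$.

Let $k\ge1$. Put $A_k=E$ and $A_{n+1}=A_nC_n$, where $C_n$ is given by $(\ast)$ for the coloring
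$$\psi(e)=\big(\chi(A_n*(ea))\big)_{a\in W^n_k}.$$
Fix $a\in W^n_k$. By (W5), its extensions of rank $k$ are the words $a'=ea$ with $e\sqsupseteq1_n$. Since $C_n*(ea)=(C_n*e)a$, the color $\chi(A_{n+1}*a')$ is the same for all of them. This remains true at later stages, because $C_m*a'$ extends $a$ for $m>n$.

Also $r_j(A_{m+1})=r_j(A_m)$ for $j<m$. So the $A_m$ converge to some $A\in\mathcal R$, and $\chi(A*a')$ depends only on the shortest prefix of $a'$ of rank $k$.

This prefix has the form $b^\frown x_{k-1}$ with $b\in W_{k-1}$. Apply the induction hypothesis to the coloring $b\mapsto\chi(A*(b^\frown x_{k-1}))$, obtaining $C$. The shortest prefix of $C*a'$ of rank $k$ is $(C*b)^\frown x_{k-1}$. So $AC$ is as required. ∎

### Ascending words

Take the parameter words with $t\ge1$ constants in which all occurrences of $x_i$ precede all occurrences of $x_{i+1}$. Put $a\sqsubseteq b$ if $a$ is a prefix of $b$ and no variable of $a$ occurs in the rest of $b$.

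Axioms (W1)–(W4) are immediate. An extension of the same rank appends only constants, which gives (W5). Hales–Jewett over the constants gives (H). The space $\mathcal R_k$ is the space $\mathcal S_t^<\binom\omega k$ of [DM].

For $k\ge1$, Carlson's theorem on variable words [C] gives the following. For every coloring of $W_k$ there are $A\in\mathcal R$ and words $b_n\in A\cap W_n$ such that all words $b_{|a|}a$ with $a\in W_k$ have the same color. This implies (a). For $k=0$ there is only one root.

The generalized ascending words of [DM, §4] reduce to this case. Their product is $(B\cdot X)(i,j)=X(B(i,j),m-1)$. It depends on $X$ only through the ascending word $\bar X=X(\cdot,m-1)$. Every ascending word arises in this way, and $\overline{A\cdot X}=\bar A\bar X$. So, given $B$ and a coloring $c$, one applies Theorem A to $\bar X\mapsto c(B\cdot X)$.

## 7. Explicit measures

The negative results use the following observation.

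**Lemma 8.** *Consider words over a finite algebra, let $k\ge1$, and let $\mu$ be a finite Borel measure on $\mathcal R_k$. If every $\mu$-measurable coloring is constant on a copy, then every conull Borel set $G$ contains a copy.*

*Proof.* Let $Q\subseteq\mathcal R_k$ be a Bernstein set, so that neither $Q$ nor its complement contains a Cantor set. The partition into $G$, $Q\setminus G$ and the rest is $\mu$-measurable.

Every copy contains a Cantor set, because $|F_k|\ge2$ and $X\mapsto AX$ is continuous and injective. So a monochromatic copy must lie in $G$. ∎

### Proof of Theorem B

**Part 1.** Identify the constants with $0,\dots,t-1$ and the variable $x_i$ with $t+i$. Each $X\in\mathcal R_k$ defines a surjection $\hat X:\omega\to q$ that fixes the constants and sends $t+i$ to $X(i)$. Then $AX=\hat X\circ A$.

Let $w_i=2^{-i^2}$, and let $U_i$ be independent and uniform on $[w_i,2w_i]$. Given $U=(U_i)_{i<\omega}$, let $\xi\in\omega^\omega$ have independent letters, each equal to $i$ with probability proportional to $U_i$.

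We have $\xi\in\mathcal R$ exactly when all variables occur and their first occurrences are in order. Hence
$$\mathbb P(\xi\in\mathcal R\mid U)=\prod_{i\ge t}\frac{U_i}{\sum_{j\ge i}U_j}.$$
This is positive, because $\sum_{j>i}U_j/U_i\le2\cdot4^{-i}$.

Fix $X\in\mathcal R_k$. Given $U$, the letters of $\hat X\circ\xi$ are i.i.d., with probabilities proportional to the vector
$$S^X=\Big(\sum_{\hat X(i)=j}U_i\Big)_{j<q}.$$
Choose $m$ such that $\hat X$ maps $\{0,\dots,m-1\}$ onto $q$. Write $S^X=T+R^X$, where $T$ is the contribution of the indices $i<m$. The coordinates of $T$ are independent and have densities, so $T$ has a density on $\mathbb R^q$. Also, $T$ is independent of $(U_i)_{i\ge m}$.

It follows that $S^X$ has a density, and so its normalization has a density on the simplex. Therefore
$$\operatorname{Law}(\hat X\circ\xi)\ll\pi_q .$$

Now suppose that $\hat X'$ agrees with $\hat X$ below $n$, where $n\ge m$. Then $S^{X'}=T+R^{X'}$ and
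$$\|R^{X'}-R^X\|_1\le4\sum_{i\ge n}w_i .$$
Condition on $(U_i)_{i\ge m}$ and use the continuity of translation in $L^1(\mathbb R^q)$. This gives
$$\operatorname{tv}(\hat X'\circ\xi,\ \hat X\circ\xi)\le\operatorname{tv}(S^{X'},S^X)\to0\qquad\text{as }X'\to X .$$
Also $\hat X'\circ\xi\to\hat X\circ\xi$ for every outcome.

By Lemma 4, the variables $\hat X\circ\xi\in q^\omega$ satisfy the conditions in (S1) and (S2), with $\mu=\pi_q$. Both conditions survive conditioning on an event of positive probability. So $\xi$, conditioned on $\xi\in\mathcal R$, is $\pi_q$-smoothing. Now apply Corollary 6 and Lemma 7.

For partitions, take $t=1$. By the symmetry of the letters, the Pólya partition corresponds to a member of a Borel set $K\subseteq\mathcal R_{q-1}$ with probability
$$q!\int p(0)\,p^{\otimes\omega}(K)\,dp .$$
This vanishes exactly when $\pi_q(K)=0$. So the two measures have the same measurable sets.

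**Part 2.** Let $\lambda=\prod_i\lambda_i$ be a product measure. Write $y=x_{k-1}$, let $V(Z)$ be the set of positions of $y$ in $Z$, and put $s_n=\sum_{i<n}\lambda_i(y)$. By Lemma 8, it suffices to find a conull Borel set that contains no copy.

If $(s_n)$ is bounded, then $V(Z)$ is almost surely finite. But $V(AX)$ is infinite for every $A$ when $X=1_{k-1}{}^\frown(y,y,y,\dots)$.

If $s_n\to\infty$, the strong law for independent events gives $|V(Z)\cap n|/s_n\to1$ almost surely. Let $X^1,X^2,X^3$ consist of $1_{k-1}$, followed by $(y,0)$, $(0,y)$ and $(y,y)$ respectively, and then by zeros. For every $A$, the set $V(AX^3)$ is the disjoint union of $V(AX^1)$ and $V(AX^2)$. So the three limits cannot all equal $1$. ∎

### Proof of Theorem C

**Necessity.** Let $G$ be the conull set of those $Z\in\mathcal R_k$ that use only letters in the support of $p$ and have limiting letter frequencies $p$. By Lemma 8, $A\mathcal R_k\subseteq G$ for some $A$.

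Every letter of $F_k$ occurs in some $X\in\mathcal R_k$, and hence in $AX$. So $p$ has full support.

Given $n\ge k$, take $Y\in A\mathcal R_n$. Let $p_n$ be a limit point of the empirical letter distributions of the prefixes of $Y$. For every $a\in W^n_k$ we have $\hat a\circ Y=Ya\in A\mathcal R_k\subseteq G$. Hence $\hat a_*p_n=p$.

**Sufficiency.** For $n<k$, let $p_n$ be any probability measure on $F_n$. Split $\omega$ into consecutive intervals $I_0,I_1,\dots$ with $|I_i|=4^i$.

Define $\mathbf A\in\mathcal R$ independently on these intervals. In $I_i$, place $x_i$ at a uniformly random position. Fill the earlier positions of $I_i$ independently according to $p_i$, and the later ones independently according to $p_{i+1}$.

Let $X\in\mathcal R_k$, and let $i$ be at least the length of its root. By the hypothesis on $p_i$ and $p_{i+1}$, the block $\mathbf AX\restriction I_i$ is i.i.d. with law $p$, except that the letter $u=X(i)$ is placed at a uniformly random position. Its density with respect to $p^{\otimes I_i}$ is
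$$z\mapsto\frac{|\{l\in I_i:z(l)=u\}|}{4^i\,p(u)} .$$
This density has mean $1$ and variance at most $4^{-i}/\gamma$, where $\gamma=\min_u p(u)>0$. So the law of the block is within $2^{-i-1}\gamma^{-1/2}$ of $p^{\otimes I_i}$ in total variation.

The blocks are independent. Hence, for large $n$, the law of $\mathbf AX$ is within $2^{-n}\gamma^{-1/2}$ of
$$\operatorname{Law}\big(\mathbf AX\restriction(I_0\cup\dots\cup I_{n-1})\big)\otimes\bigotimes_{i\ge n}p^{\otimes I_i}.$$
This measure is absolutely continuous with respect to $p^{\otimes\omega}$, since $p$ has full support. Letting $n\to\infty$ gives (S1).

The same measure depends only on $X_n$. So $X\mapsto\operatorname{Law}(\mathbf AX)$ is continuous in total variation, and Lemma 4 gives (S2). Now apply Corollary 6 and Lemma 7.

**Vector spaces.** Here $F_n=\mathbb F^n$ and each $\hat a$ is a linear surjection. So the uniform measures satisfy the criterion, and $p^{\otimes\omega}$ is Haar measure.

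The matrices of rank $k$ are conull, and $GL_k(\mathbb F)$ acts on them freely, preserving measure. The set $\mathcal R_k$ meets each orbit exactly once. So Haar measure restricted to $\mathcal R_k$ is proportional to the law of the span of $k$ independent Haar-random vectors. ∎

### Proof of Corollary D

The proof of Theorem B(1) uses Lemmas 1, 4 and 7, Proposition 5 and elementary measure theory. These need only dependent choice. The Carlson–Simpson lemma is a $\Pi^1_2$ statement, so it is a theorem of ZF by Shoenfield absoluteness.

The case $q=1$ is trivial. For $q\ge2$ the measure $\pi_q$ is nonatomic, so $(q^\omega,\pi_q)$ is Borel isomorphic to $[0,1]$ with Lebesgue measure. Under the hypothesis, every coloring is therefore $\pi_q$-measurable, and Theorem B(1) applies. ∎
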